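\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Maximin shares ex-post and proportional shares ex-ante\\ for many agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods to $n$ agents with additive valuations. Each agent would like her \emph{maximin share} (MMS) in every outcome and her \emph{proportional share} (PS) in expectation. We show that both guarantees can be approached simultaneously: for every $\rho<1$ and all sufficiently large $n$, some lottery gives every agent a $\rho$ fraction of her MMS in every outcome, and a $\rho$ fraction of her PS in expectation. There is no restriction on the number of items or on their values. We also show that the loss in the PS cannot be removed. For every $n\ge3$ there is an instance in which lotteries that give every agent her full PS in expectation cannot guarantee more than $\frac{11}{12}$ of the MMS.
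\end{abstract}

\section{Introduction}

Suppose that $m$ indivisible goods are to be divided, without money, among $n$ agents whose valuations are additive. Two shares are commonly used to express what an agent deserves. Her \emph{proportional share} (PS) is a $\frac1n$ fraction of her value for all the goods. Her \emph{maximin share} (MMS) is the value that she can secure by dividing the goods into $n$ bundles and receiving the worst one.

Neither share can be promised to all agents by a single allocation, but each has a useful relaxation. The PS can be promised \emph{ex-ante}, that is, in expectation over a lottery. The MMS can be promised approximately. Moreover, it was recently shown that the fraction of the MMS that can be guaranteed tends to~$1$ as $n$ grows~\cite{FG26a,LLTWZ26}.

One would like to have both guarantees together, as neither is satisfactory alone. Giving all goods to a random agent is proportional ex-ante, but leaves everyone else with nothing. Conversely, suppose that one of the goods is far more valuable than all the others combined. An allocation can then give everyone her MMS while giving all agents but one a tiny fraction of their PS. Babaioff, Ezra and Feige~\cite{BEF22} showed that there always is a lottery that gives the full PS ex-ante and half of the MMS \emph{ex-post}, that is, in every outcome.

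We ask whether the ex-post ratio can be made to approach~$1$ when there are many agents. The answer depends on whether the ex-ante requirement is exact.

If an arbitrarily small fixed fraction of the PS may be lost, the answer is positive (Theorem~\ref{thm:main}). For every $\rho<1$ and all sufficiently large $n$, every instance has a lottery that gives a $\rho$ fraction of the MMS ex-post and a $\rho$ fraction of the PS ex-ante. This is our main result. It strengthens the convergence theorem of~\cite{FG26a,LLTWZ26}, which we use as a black box in order to serve a small fraction of the agents.

If the full PS is required, the answer is negative (Theorem~\ref{thm:negative}). For every $n\ge3$ the ex-post ratio is at most $\frac{11}{12}$. This holds even when all agents but one have the same valuation, a case in which exact MMS allocations exist.

Our positive result is an existence theorem. Its proof uses compactness and gives no explicit bound on the required number of agents. We do not determine the best ex-post ratio under exact proportionality, and we do not improve the MMS ratio that is known to hold for all $n$.

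\subsection{Related Work}

The MMS was defined by Budish~\cite{B11}, and MMS allocations need not exist~\cite{KPW18}. For three agents, Feige and Norkin~\cite{FN22} obtained a ratio of $\frac{11}{12}$ while giving one prespecified agent her full PS, and showed that this ratio is optimal under that requirement. Without the requirement, the optimal ratio for three agents is $\frac{39}{40}$~\cite{FST21,LZH26}. A ratio of $\frac79$ is attainable for every $n$~\cite{HZ25}, and an instance with four agents rules out ratios above $\frac{20}{21}$~\cite{EG26}.

The closest results to ours concern large $n$. Feige and Grinberg~\cite{FG26a}, and independently Lin, Liu, Tao, Wu and Zhang~\cite{LLTWZ26}, proved that the optimal ratio converges to~$1$. The loss is at least $\Omega(1/\log n)$~\cite{FG26b}, so the ex-post guarantee in our main theorem cannot be made exact either.

The combination of ex-ante and ex-post guarantees is known as \emph{best-of-both-worlds} fairness. It was studied for envy-based notions in~\cite{AFSV24}, and for shares in~\cite{BEF22}. Lotteries in which both guarantees are fractions of the MMS appear in~\cite{AGST24}. Since the PS can exceed the MMS by an arbitrary factor, such guarantees do not imply any fraction of the PS. For subadditive valuations, see~\cite{F26}.

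\subsection{Definitions, Notation and Preliminaries}

Items are identified with the integers in $[m]=\{1,\ldots,m\}$. Agent $i$ has a nonnegative additive valuation $v^i$, and we put $v^i(p)=0$ for $p>m$. Her shares are
\[
PS^i=\frac{v^i([m])}{n},\qquad MMS^i=\max_{(B_1,\ldots,B_n)}\ \min_j v^i(B_j),
\]
where the maximum is over partitions of $[m]$. Thus $MMS^i\le PS^i$. When constructing an allocation it suffices to give the agents disjoint sets, because leftover items can be added arbitrarily.

\begin{definition}
A \emph{lottery} is a distribution over allocations $(A_1,\ldots,A_n)$. It is \emph{ex-post $\rho$-MMS} if $v^i(A_i)\ge\rho\cdot MMS^i$ for every agent $i$ and every allocation in its support. It is \emph{ex-ante $\rho$-PS} if $\E[v^i(A_i)]\ge\rho\cdot PS^i$ for every agent $i$.
\end{definition}

\begin{theorem}[\cite{FG26a,LLTWZ26}]
\label{thm:known}
For every $\rho<1$ there is $n_\rho$ such that every instance with at least $n_\rho$ agents and additive valuations over goods has an allocation with $v^i(A_i)\ge\rho\cdot MMS^i$ for all $i$.
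\end{theorem}

We use two standard facts. First, if $r<n$ items are deleted, then at least $n-r$ bundles of an agent's MMS partition remain intact. Second, it suffices to treat \emph{ordered} instances, in which $v^i(1)\ge v^i(2)\ge\cdots$ for all $i$~\cite{BL16}. Indeed, sorting the values of each agent does not change her shares. Given an allocation of the sorted instance, let the owner of item $p$ make the $p$th pick among the original items. She then receives an item that is at least as good as her $p$th best. This conversion can be applied to every outcome of a lottery.

\section{Randomized Allocation Algorithms}
\label{sec:algorithms}

This section describes the lotteries and states the results. Proofs are given in Section~\ref{sec:analysis}.

\subsection{Sampling with a reserve}

Suppose that every agent draws a uniformly random bundle from her own MMS partition. This gives her the MMS with certainty and the PS in expectation, but the bundles of different agents overlap. In an ordered instance an item can be replaced by an earlier one, so what matters is how many items are demanded from each prefix $[p]$. This number is $p$ in expectation. Its fluctuations force us to turn some agents away, and the difficulty lies in serving these agents from what is left.

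Our algorithm, \emph{sampling with a reserve}, deliberately leaves a small constant fraction of the agents unserved. These agents form the \emph{reserve}. We ensure that every reserve agent retains almost her entire MMS in the remaining instance, so that Theorem~\ref{thm:known} applies to it.

To achieve this we distinguish two kinds of prefixes. At some positions, a constant fraction of the agents can settle for later items, and this frees enough of the prefix to absorb the fluctuations. At other positions the values of almost all agents drop, and there may be no spare item at all. After rounding the values, positions of the second kind cluster around a bounded number of points. At these points we make the count exact: for each reserve agent, the $N$ agents who are served take precisely as many items as some $N$ of her own bundles contain.

\begin{proposition}
\label{pro:core}
Let $K\ge20$ be an integer and let $\eps=\frac1K$. For all sufficiently large $n$, every ordered instance with $n$ agents and positive maximin shares has an ex-post $(1-10\eps)$-MMS lottery in which, for every agent $i$,
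\[
\E[v^i(A_i)]\ge(1-12\eps)\,PS^i-2\eps\,v^i(1).
\]
\end{proposition}

\subsection{Raffling the top items}

The error term in Proposition~\ref{pro:core} can exceed the PS when a few items carry most of the value. We therefore first offer each of the top items to a random agent, who keeps it and leaves if it is worth at least her MMS. (Treating very valuable items in a separate random phase is also a feature of~\cite{BEF22}.) Sampling with a reserve is then applied to the remaining agents and items.

\begin{theorem}
\label{thm:main}
For every $\rho<1$ there is $n_0$ such that every instance with $n\ge n_0$ agents and additive valuations over goods has a lottery that is ex-post $\rho$-MMS and ex-ante $\rho$-PS.
\end{theorem}

\subsection{Full proportional shares}

The lottery of~\cite{BEF22} is ex-ante $1$-PS, and one might hope for the same in Theorem~\ref{thm:main}. This is impossible, no matter how many agents there are.

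\begin{theorem}
\label{thm:negative}
For every $n\ge3$ there is an instance with $n$ agents and $n+5$ goods, in which $n-1$ agents have the same valuation, with the following property. If a lottery is ex-post $\rho$-MMS for some $\rho>\frac{11}{12}$, then it is not ex-ante $\left(1-\frac{1}{51n^2}\right)$-PS. In particular, it is not ex-ante $1$-PS.
\end{theorem}

Ex-ante envy-freeness implies ex-ante proportionality when all items are allocated. Hence the bound of $\frac{11}{12}$ applies to ex-ante envy-free lotteries as well.

\section{Analysis of the algorithms}
\label{sec:analysis}

Sections~\ref{sec:terms} to~\ref{sec:values} prove Proposition~\ref{pro:core}. The two theorems are proved in Sections~\ref{sec:raffle} and~\ref{sec:negative}.

\subsection{Terminology and conventions}
\label{sec:terms}

Consider an ordered instance, scaled so that $MMS^i=1$ for every $i$. An item is \emph{large} for agent $i$ if she values it above $\eps$, and \emph{small} otherwise. Her large items form a prefix $[\beta_i]$. We have $\beta_i<Kn$, as otherwise she could form $n$ bundles of value above~$1$.

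For every agent, fix an MMS partition that minimizes the sum of squares of the bundle values. We refer to its parts as \emph{her bundles}. Removing an item of positive value from one of her bundles leaves value at most~$1$. (Otherwise, moving that item to a bundle of value~$1$ would decrease the sum of squares.) Hence each of her bundles $B$ has at most $K$ large items, and $v^i(B)\le1+v^i(1)$. Let $a_i(B)$ denote the value of the small items in $B$, and let $a_i$ denote the value of all her small items. Then $a_i(B)\le2$ and $a_i\le2n$.

Divide $[\beta_i]$ into the maximal intervals on which the pair
\[
\left(\left\lfloor\frac{\min(v^i(p),1)}{\eps^2}\right\rfloor,\ \left\lfloor\frac{v^i(p)}{\eps^2v^i(1)}\right\rfloor\right)
\]
is constant. There are at most $2K^2+1$ such intervals. Their right endpoints, together with $0$, are the \emph{breaks} of agent $i$. Her last break is $\beta_i$.

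A \emph{request} $D$ is a multiset of positive integers, called \emph{deadlines}. Deadlines above $m$ are ignored. To \emph{fill} $D$ is to assign distinct items to its deadlines, so that deadline $d$ gets an item from $[d]$. These items are worth at least $\sum_{d\in D}v^i(d)$ to agent $i$. We write $D(p)$ for the number of deadlines in $[p]$. By Hall's theorem, $D$ can be filled from a set $T$ of items if and only if $D(p)\le|T\cap[p]|$ for all $p$.

\begin{lemma}
\label{lem:fill}
If $D(p)\le p$ for all $p$, then $D$ can be filled by a set $Y$ with the following property. Every request $D'$ that satisfies $D(p)+D'(p)\le p$ for all $p$ can be filled from $[m]\setminus Y$.
\end{lemma}

\begin{proof}
Fill $D$ so that the sum of the items used is as large as possible. Given $p$, let $q$ be the first integer above $p$ that is not in $Y$. Each item of $Y$ below $q$ serves a deadline below $q$, since otherwise it could be replaced by $q$. Therefore
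\[
|[p]\setminus Y|=|[q-1]\setminus Y|\ge q-1-D(q-1)\ge D'(q-1)\ge D'(p).\qedhere
\]
\end{proof}

For $0<x\le1$, the request for \emph{an $x$ fraction of the items after $s$} consists of the deadlines $s+\lceil r/x\rceil$ for $r=1,2,\ldots$. For $x=0$ it is empty. It has at most $x(p-s)^+$ deadlines in $[p]$. Since $y\mapsto v^i(s+\lceil y\rceil)$ is nonincreasing, comparing the sum with an integral gives, for $s\ge\beta_i$,
\begin{equation}
\label{eq:fraction}
\sum_{r\ge1}v^i(s+\lceil r/x\rceil)\ \ge\ x\sum_{p>s}v^i(p)-\eps .
\end{equation}

\subsection{Passing to a limit}
\label{sec:limit}

Suppose that Proposition~\ref{pro:core} fails for some $K$, and take a sequence of counterexamples with $n\to\infty$. We pass to subsequences freely. We shall construct the required lottery for all sufficiently late instances of a subsequence, which is a contradiction.

For a uniformly random agent $i$, consider her breaks (padded by repetitions to a list of fixed length) and the number $a_i$, all divided by $n$. This random vector is bounded, so we may assume that it converges in distribution to a vector $((X_r)_r,Z)$.

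Call $t$ \emph{critical} if with probability~$1$ some $X_r$ equals $t$. There are finitely many critical points, $0=t_0<t_1<\cdots<t_c\le K$, where possibly $c=0$. The integers $P_\ell=\lfloor t_\ell n\rfloor$ are the \emph{cut points}. Let $\Delta=(t_\ell-t_{\ell-1})_{\ell=1}^c$.

The \emph{profile} of a bundle of agent $i$ is the vector $\varphi\in\{0,\ldots,K\}^c$ in which $\varphi_\ell$ counts the large items of the bundle in $(P_{\ell-1},P_\ell]$. We write $\hat\varphi=(1,\varphi)$. Let $\pi_i$ be the distribution of the profile of a uniformly random bundle of $i$. As $t_c$ is critical, all but $o(n)$ agents satisfy $\beta_i\ge P_c-o(n)$. For these agents the mean of $\pi_i$ is $\Delta+o(1)$.

The next lemma selects the agents from whom the reserve will be drawn.

\begin{lemma}
\label{lem:class}
Along a subsequence, there are constants $\gamma,\sigma>0$, a fixed set $\cS$ of profiles whose convex hull contains $\Delta$, and a set $C$ of $(\gamma+o(1))n$ agents, such that the following hold.
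\begin{enumerate}
\item Uniformly over $j\in C$, the distribution $\pi_j$ has mean $\Delta+o(1)$, gives probability at least $\sigma$ to each profile in $\cS$, and gives probability $o(1)$ to all other profiles.
\item If $\Pr[Z>0]>0$, then $a_j\ge\sigma n$ for every $j\in C$.
\item If $\Pr[Z>0]=0$, then for every $j\in C$ at most $\eps n$ agents $i$ have $\beta_i>\beta_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Pr[Z>0]>0$, then for small enough $\sigma$ there are $\Omega(n)$ agents with $a_j\ge\sigma n$. Call them candidates. Otherwise, let the candidates be $\lfloor\eps n\rfloor$ agents with the largest $\beta_j$.

For a random candidate $j$, we may assume that $\pi_j$ converges in distribution to a random point $\Pi$ of the probability simplex. The mean of $\Pi$ is $\Delta$ almost surely. There are finitely many possible supports. Hence, after decreasing $\sigma$, there is a set $\cS$ such that $\Pr[\Pi\in F]>0$, where $F$ is the set of distributions with mean $\Delta$, support $\cS$, and all nonzero probabilities at least $2\sigma$. Every fixed neighborhood of $F$ contains $\pi_j$ for at least a $\Pr[\Pi\in F]-o(1)$ fraction of the candidates. Let the neighborhoods shrink sufficiently slowly with $n$, and let $C$ consist of the candidates whose $\pi_j$ lies in them. Finally, pass to a subsequence on which $|C|/n$ converges.
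\end{proof}

Put $q_i=1-\eps$ for $i\in C$ and $q_i=1$ for the other agents, and let $\kappa=1-\eps\gamma$. We may assume that $\frac1n\sum_iq_i\pi_i$ converges to a vector $w$, indexed by profiles. Then
\begin{equation}
\label{eq:mean}
\sum_\varphi w_\varphi\hat\varphi=\kappa\,(1,\Delta).
\end{equation}
Let $\Lambda$ be the lattice of integer combinations of the vectors $\hat\varphi$ with $\varphi\in\cS$.

\begin{lemma}
\label{lem:lattice}
For every real $\lambda$ there is an integer vector $(N_\varphi)$ within distance $O(1)$ of $\lambda w$, such that $N_\varphi=0$ whenever $w_\varphi=0$, and $\sum_\varphi N_\varphi\hat\varphi\in\Lambda$. The implied constant does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Let $V$ be the space of real vectors $y$ that vanish wherever $w$ does and satisfy $\sum y_\varphi\hat\varphi\in\operatorname{span}\Lambda$. It is defined by rational equations. It contains $w$, by~\eqref{eq:mean} and because $\Delta$ is in the convex hull of $\cS$. The lattice $\Lambda$ has finite index in $\mathbb{Z}^{c+1}\cap\operatorname{span}\Lambda$. So the integer vectors $y\in V$ with $\sum y_\varphi\hat\varphi\in\Lambda$ form a lattice of full rank in $V$, and every point of $V$ is within bounded distance of this lattice.
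\end{proof}

Everything chosen so far is now fixed. We introduce one more parameter, a small constant $\theta>0$, and set
\[
h=\lceil\theta n\rceil,\qquad h'=\lceil\theta^2n\rceil .
\]
Throughout, $\theta$ is sufficiently small, and $n$ is sufficiently large given $\theta$. The letter $\eta$ denotes a nonnegative function of $\theta$ and $n$, possibly different at each occurrence, such that
\[
\limsup_{n\to\infty}\eta=o(\theta)\quad\text{as }\theta\to0 .
\]
It never depends on a particular agent or item. For example, $h'\le\eta n$. All errors below will be of order $\eta$, whereas the room available to absorb them will be of order $\theta$.

\subsection{The requests of the agents}
\label{sec:requests}

Call agent $i$ \emph{rich} if $\beta_i\ge P_c-h$ and $a_i\ge2h$. With each bundle $B$ of agent $i$ we associate a request, which has two parts.
\begin{itemize}
\item For each large item $p\in B$ there is one deadline. It is the smallest integer $d\ge p$ that is a cut point or a break of $i$.
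\item If $i$ is rich, she also requests a $(1-3\eps)\frac{a_i(B)}{a_i}$ fraction of the items after $\max(\beta_i,P_c+h)$. This fraction is at most $\frac1h$.
\end{itemize}
If $B$ has profile $\varphi$, then its request has exactly $\varphi_\ell$ deadlines in $(P_{\ell-1},P_\ell]$. We call $B$ \emph{unusable} if at least one of the following holds.
\begin{enumerate}
\item[(a)] Its request has a deadline in $(P_\ell,P_\ell+h)$ for some $0\le\ell\le c$.
\item[(b)] Agent $i$ is not rich, and $a_i(B)>\eps$.
\item[(c)] Its profile $\varphi$ has $w_\varphi=0$.
\end{enumerate}

\begin{lemma}
\label{lem:usable}
At most $\eta n^2$ of the $n^2$ bundles of the agents are unusable. If $B$ is a usable bundle of $i$, then every set that fills its request is worth to her at least
\[
\max\bigl(1-10\eps,\ v^i(B)-\eps v^i(1)-9\eps\bigr).
\]
\end{lemma}

\begin{proof}
A deadline as in (a) is a break $b$, and it comes from an item in $(P_\ell,b]$. So this break spoils at most $b-P_\ell$ bundles. The fraction of bundles that satisfy (a) is therefore at most
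\[
\sum_{\ell,r}\E\bigl[(X_r-t_\ell)\,\mathbf 1[t_\ell<X_r\le t_\ell+2\theta]\bigr]+o(1).
\]
The sum is $o(\theta)$, since $\Pr[t_\ell<X_r\le t_\ell+2\theta]\to0$ as $\theta\to0$. Only $o(n)$ agents have $\beta_i<P_c-h$, and agent $i$ has at most $a_i/\eps$ bundles with $a_i(B)>\eps$. So the fraction of bundles that satisfy (b) is at most $\frac1\eps\E\bigl[Z\,\mathbf 1[0<Z\le3\theta]\bigr]+o(1)$, and this expectation is again $o(\theta)$. The fraction that satisfy (c) is $o(1)$, by the definition of $w$.

Now let $B$ be usable. The deadline of a large item lies in the same interval between breaks as the item. Replacing the item thus loses at most $\eps^2v^i(1)$, and at most $\eps^2$ if values are capped at~$1$. Over at most $K$ large items, these losses sum to at most $\eps v^i(1)$ and $\eps$, respectively. Note that $B$ is worth at least~$1$ even with capped values.

If $i$ is not rich, she loses at most $\eps$ on the small items. If she is rich, the items in $(\beta_i,P_c+h]$ are worth at most $2h\eps\le\eps a_i$. By~\eqref{eq:fraction}, the second part of the request is then worth at least $(1-3\eps)(1-\eps)a_i(B)-\eps\ge a_i(B)-9\eps$.
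\end{proof}

Call an agent \emph{regular} if at most $\eps n$ of her bundles are unusable. By Lemma~\ref{lem:usable}, all but $\eta n$ agents are regular.

A few agents will not be served according to their own bundles. For $\varphi\in\cS$, the \emph{special request with profile $\varphi$} consists of $\varphi_\ell$ copies of the deadline $P_{\ell-1}+h$ for each $1\le\ell\le c$, together with the deadlines $P_c+h+rn$ for $r=0,1,2,\ldots$.

\begin{lemma}
\label{lem:special}
For every agent $i$ there is $\varphi\in\cS$ such that every set that fills the special request with profile $\varphi$ is worth to her at least $(1-\eps)\max\bigl(1-\eps,\ PS^i-\eps v^i(1)\bigr)$.
\end{lemma}

\begin{proof}
The sum of the values of the deadlines is an affine function of $\varphi$, and $\Delta$ is in the convex hull of $\cS$. For large $n$ we have $n\Delta_\ell\ge(1-\eps)(P_\ell-P_{\ell-1})$. So for some $\varphi\in\cS$ the sum is at least
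\[
\sum_{\ell=1}^c\Delta_\ell\,v^i(P_{\ell-1}+h)+\sum_{r\ge0}v^i(P_c+h+rn)\ \ge\ \frac{1-\eps}{n}\sum_{p\ge h}v^i(p).
\]
The last sum is at least $n\,PS^i-h\,v^i(1)$. It is also at least $n-h$, because at least $n-h$ of her bundles avoid the first $h$ items. Finally, $h\le\eps n$.
\end{proof}

\subsection{Sampling with a reserve}
\label{sec:sampling}

The algorithm uses integers $N_\varphi$, which are specified below. Let $N=\sum_\varphi N_\varphi$.
\begin{enumerate}
\item Independently, every regular agent $i$ draws one of her bundles uniformly at random. If it is usable, she \emph{applies} for it with probability $q_i$.
\item For every $\varphi$, accept a uniformly random set of $N_\varphi$ applicants whose bundles have profile $\varphi$. Each of them holds the request of her bundle.
\item Call an agent \emph{exceptional} if she is not regular, or if she is outside $C$ and was not accepted. Each exceptional agent holds the special request given by Lemma~\ref{lem:special}. She displaces a uniformly random accepted agent of $C$ who has the same profile and has not yet been displaced. The displaced agent loses her request.
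\item Exactly $N$ agents now hold requests, $N_\varphi$ of them with profile $\varphi$. Let $D$ be the multiset union of these requests. Fill $D$ as in Lemma~\ref{lem:fill}.
\item The other $n-N$ agents, all of whom belong to $C$, form the reserve. Allocate the remaining items to them by Theorem~\ref{thm:known}, with $\rho=1-\eps$.
\end{enumerate}

Call the outcome of step~1 \emph{typical} if each of the following is within $n^{2/3}$ of its expectation:
\begin{itemize}
\item the number of unusable draws;
\item for each profile, the number of its applicants, both overall and within $C$;
\item for each $p\le Kn$, the number of applicants' deadlines in $[p]$ that come from large items;
\item for each $s$, the product of $h$ and the sum of those fractions requested by applicants whose starting point is at most $s$.
\end{itemize}
There are $O(n)$ distinct quantities in this list, and each is a sum of at most $n$ independent variables with values in $[0,K]$. By Hoeffding's inequality, the outcome is typical with probability $1-e^{-\Omega(n^{1/3})}$. If it is not typical, we abandon the algorithm and apply Theorem~\ref{thm:known} to the whole instance, with $\rho=1-\eps$. From now on we consider typical outcomes.

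By Lemma~\ref{lem:usable}, profile $\varphi$ has $(w_\varphi\pm\eta)n$ applicants. Apply Lemma~\ref{lem:lattice} with $\lambda=(1-\eta)n$, for a suitably larger $\eta$. This gives integers $N_\varphi=(w_\varphi\pm\eta)n$, independent of the outcome, for which step~2 is possible and $\sum N_\varphi\hat\varphi\in\Lambda$. There are then at most $\eta n$ exceptional agents. Every $\varphi\in\cS$ has at least $((1-\eps)\sigma\gamma-\eta)n$ accepted agents from $C$, so step~3 is possible as well. The reserve has $(\eps\gamma\pm\eta)n$ agents, which is enough for Theorem~\ref{thm:known}. Step~4 is justified in Section~\ref{sec:reserve}.

We next bound $D(p)$. Let $d_i(p)$ be the number of large items of agent $i$ whose deadline is at most $p$, increased by $(1-3\eps)(p-\beta_i)^+$ if $i$ is rich. Then $d_i(p)\le p$, and the requests of all her $n$ bundles together have at most $d_i(p)$ deadlines in $[p]$. Define the \emph{slack} at $p$ by
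\[
S(p)=\frac1n\sum_i\bigl(p-d_i(p)\bigr).
\]
In a typical outcome, the applicants have at most $\frac1n\sum_iq_id_i(p)+\eta(n+p)$ deadlines in $[p]$. (For the requested fractions, sum the last condition of typicality over $s<p$.) Each of the at most $\eta n$ special requests has at most $K+1+\frac pn$ deadlines in $[p]$. Since $\frac1n\sum q_i\to\kappa$ and $q_i\ge1-\eps$, we obtain
\begin{equation}
\label{eq:demand}
D(p)\le\kappa p-(1-\eps)S(p)+\eta(n+p)\qquad\text{for all }p.
\end{equation}

The intervals $[P_\ell-h',P_\ell+h)$, for $0\le\ell\le c$, are called \emph{windows}. Outside the windows the slack dominates the error term.

\begin{lemma}
\label{lem:slack}
There is a constant $c_0>0$, independent of $\theta$, such that for large $n$ every $p$ outside the windows satisfies $S(p)\ge c_0\theta(n+p)$.
\end{lemma}

\begin{proof}
Put $t_{c+1}=\infty$. We claim that there is $c_1\in(0,\frac12]$ such that, for all $\ell$ and all $t\in(t_\ell,t_{\ell+1})$,
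\begin{equation}
\label{eq:nobreak}
\Pr\bigl[\text{no }X_r\text{ lies in }[\,t-c_1(t-t_\ell),\,t\,]\bigr]\ge2c_1 .
\end{equation}
For $t>2K$ this holds because $X_r\le K$. A small enough punctured neighborhood of a critical point contains no $X_r$ with probability at least $\frac12$. For small $c_1$, this handles all $t$ close to a critical point. The remaining values of $t$ form a compact set of noncritical points. Each such point has a neighborhood that contains no $X_r$ with positive probability, and a finite subcover gives~\eqref{eq:nobreak}.

Let $p$ be outside the windows, let $P_\ell$ be the last cut point below $p$, and let $y=\frac{c_1}2(p-P_\ell)$. We show that for large $n$, uniformly in $p$, at least $c_1n$ agents have no break in $(p-y,p]$. This is clear for $p>2Kn$. If it failed for infinitely many $n$, we could pass to a subsequence with $\ell$ fixed and $p/n\to t$, where $t_\ell+\theta\le t\le t_{\ell+1}-\theta^2$. For small $\xi>0$, by~\eqref{eq:nobreak}, the interval $[t-c_1(t-t_\ell),t+\xi]$ contains no $X_r$ with probability greater than $c_1$. This event is open, and the interval eventually contains $\frac1n(p-y,p]$. This contradicts convergence in distribution.

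Consider an agent $i$ with no break in $(p-y,p]$. If $\beta_i>p$, then the items in this interval have deadlines above $p$, so $p-d_i(p)\ge y$. Otherwise $\beta_i\le p-y$, and $p-d_i(p)\ge3\eps y$. Hence $S(p)\ge\frac32\eps c_1^2(p-P_\ell)$. Finally, $p-P_\ell\ge\theta n$ and $P_\ell\le Kn$ imply that $p-P_\ell\ge\frac{\theta(n+p)}{K+2}$.
\end{proof}

\subsection{The reserve retains its maximin share}
\label{sec:reserve}

We first find, for each agent of $C$, a family of $N$ of her own bundles that matches the requests exactly at all cut points.

\begin{lemma}
\label{lem:match}
Every agent $j\in C$ has a family $W$ of her bundles with the following properties.
\begin{enumerate}
\item The sum of $\hat\varphi$ over the bundles of $W$ equals $\sum_\varphi N_\varphi\hat\varphi$. In particular, $|W|=N$.
\item No bundle of $W$ has a large item in any of the intervals $(P_\ell-h',P_\ell]$.
\item For every $p$, her bundles outside $W$ have at most $\eps\gamma\min(p,\beta_j)+\eta n$ large items in $[p]$. Their small items are worth at most $\eps\gamma a_j+\eta n$.
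\end{enumerate}
\end{lemma}

\begin{proof}
Put each of her bundles in $W$ independently with probability $\kappa=1-\eps\gamma$. By Hoeffding's inequality and Lemma~\ref{lem:class}, there is an outcome in which property~3 holds, the sum of $\hat\varphi$ over $W$ is $\kappa n(1,\Delta)+o(n)$, and every profile in $\cS$ occurs $\Omega(n)$ times both inside and outside $W$. The constant in $\Omega(n)$ does not depend on $\theta$.

Call a bundle \emph{eligible} if its profile is in $\cS$ and it has no large item in any interval $(P_\ell-h',P_\ell]$. At most $ch'+o(n)\le\eta n$ of her bundles are not eligible. Remove them from $W$. The sum of $\hat\varphi$ over $W$ now belongs to $\Lambda$. So does $\sum N_\varphi\hat\varphi$, and by~\eqref{eq:mean} the two vectors are within distance $\eta n$ of each other.

Fix a basis of $\Lambda$, and express each basis vector in terms of the generators. This shows that the difference of the two vectors is an integer combination of the $\hat\varphi$, $\varphi\in\cS$, with coefficients of absolute value at most $\eta n$. For each profile, add or remove the corresponding number of eligible bundles. There are enough of them both inside and outside $W$. Properties~1 and~2 now hold. Property~3 is preserved, because only $\eta n$ bundles were moved.
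\end{proof}

\begin{lemma}
\label{lem:reserve}
Step~4 can be carried out. After it, every agent $j\in C$ can form $n-N$ disjoint sets of remaining items, each worth at least $1-7\eps$ to her.
\end{lemma}

\begin{proof}
Take $W$ from Lemma~\ref{lem:match}. For each of her $n-N$ bundles $B\notin W$, form the following request. Its deadlines are the large items of $B$ themselves and, if $a_j>0$, those of a $(1-3\eps)\frac{a_j(B)}{a_j}$ fraction of the items after $\beta_j$. By~\eqref{eq:fraction}, a set that fills this request is worth at least $v^j(B)-3\eps a_j(B)-\eps\ge1-7\eps$. Let $D_j$ be the multiset union of these requests. By Lemma~\ref{lem:fill}, it suffices to show that
\[
D(p)+D_j(p)\le p\qquad\text{for all }p .
\]

Suppose first that $p$ is in the window $[P_\ell-h',P_\ell+h)$, and let $T=\sum_\varphi N_\varphi(\varphi_1+\cdots+\varphi_\ell)$. Each request that makes up $D$, whether it is special or comes from a usable bundle, has at most $\varphi_1+\cdots+\varphi_\ell$ deadlines below $P_\ell+h$, where $\varphi$ is its profile. Thus $D(p)\le T$. By property~1, the bundles of $W$ have exactly $T$ large items in $[P_\ell]$. By property~2, all of them lie in $[p]$. Hence
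\[
D_j(p)\le\bigl(\min(p,\beta_j)-T\bigr)+(p-\beta_j)^+=p-T,
\]
as required.

Suppose now that $p$ is outside the windows. We claim that
\begin{equation}
\label{eq:reserve}
D_j(p)\le\eps\gamma p+(1-2\eps)S(p)+\eta(n+p).
\end{equation}
By property~3, large items contribute at most $\eps\gamma\min(p,\beta_j)+\eta n$ to $D_j(p)$. For the requested fractions there are two cases.
\begin{enumerate}
\item If $\Pr[Z>0]>0$, then $a_j\ge\sigma n$. By property~3, the fractions sum to at most $\eps\gamma+\eta$. They contribute at most $(\eps\gamma+\eta)(p-\beta_j)^+$, and~\eqref{eq:reserve} follows since $S(p)\ge0$.
\item If $\Pr[Z>0]=0$, then only $o(n)$ agents are rich. By Lemma~\ref{lem:class}, at least $(1-\eps-o(1))n$ agents $i$ are not rich and have $\beta_i\le\beta_j$. Each of them has $d_i(p)\le\min(p,\beta_j)$, so $S(p)\ge(1-\eps-o(1))(p-\beta_j)^+$. The fractions sum to at most $1-3\eps$, which is less than $(1-2\eps)(1-\eps)$. For large $n$ they contribute at most $(1-2\eps)S(p)$, and~\eqref{eq:reserve} follows.
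\end{enumerate}
Adding~\eqref{eq:demand} and~\eqref{eq:reserve}, and using Lemma~\ref{lem:slack}, we get
\[
D(p)+D_j(p)\le p-\eps S(p)+\eta(n+p)\le p-(\eps c_0\theta-\eta)(n+p).
\]
This is at most $p$ once $\theta$ is small and $n$ is large.
\end{proof}

\subsection{The values received}
\label{sec:values}

\begin{proof}[Proof of Proposition~\ref{pro:core}]
Consider the lottery of Section~\ref{sec:sampling}, for small $\theta$ and large $n$. An agent who holds a request gets at least $1-10\eps$, by Lemmas~\ref{lem:usable} and~\ref{lem:special}. An agent of the reserve gets at least $(1-\eps)(1-7\eps)$, by Lemma~\ref{lem:reserve}. If the outcome is not typical, every agent gets at least $1-\eps$. So the lottery is ex-post $(1-10\eps)$-MMS.

An agent who is not regular is exceptional in every typical outcome, and her ex-ante guarantee follows from Lemma~\ref{lem:special}.

Let $i$ be regular, and condition on her drawing a particular usable bundle $B$. She applies with probability at least $1-\eps$. Given this, the outcome is still typical with probability $1-o(1)$, since we have conditioned on an event of probability at least $\frac1{2n}$. In a typical outcome she is rejected or displaced with probability at most $\eta$. So she holds the request of $B$ in step~4 with probability at least $1-2\eps$. She has at most $\eps n$ unusable bundles, each worth at most $1+v^i(1)$. By Lemma~\ref{lem:usable}, and since $PS^i\ge1$,
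\begin{align*}
\E[v^i(A_i)]&\ge\frac{1-2\eps}{n}\sum_{B\text{ usable}}\bigl(v^i(B)-\eps v^i(1)-9\eps\bigr)\\
&\ge(1-2\eps)\bigl(PS^i-10\eps-2\eps v^i(1)\bigr)\ \ge\ (1-12\eps)PS^i-2\eps v^i(1).
\end{align*}
This contradicts the choice of the instances in Section~\ref{sec:limit}.
\end{proof}

\subsection{Raffling the top items}
\label{sec:raffle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\delta\in(0,\frac1{20})$ with $1-18\delta\ge\rho$, and an integer $K$ with $\eps=\frac1K\le\delta^2$. We may assume that the instance is ordered. Suppose first that all maximin shares are positive. In this proof $MMS^i$ and $PS^i$ always refer to the original instance.

Let $k=\lceil\delta n\rceil$, so that $k\le2\delta n$ for large $n$. Offer the items $1,\ldots,k$ to distinct agents, by a uniformly random injection. An agent keeps the offered item and leaves if it is worth at least her MMS. Otherwise both the agent and the item stay. Equally many agents and items leave. Hence each remaining agent $i$ has maximin share at least $MMS^i$ in the remaining instance, which has at least $n/2$ agents.

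Cap the item values of each remaining agent $i$ at $PS^i/\delta$. The cap is at least $MMS^i$, so her maximin share is still at least $MMS^i$. The items after $k$ are worth at most $n\,PS^i/k\le PS^i/\delta$ each, and are unaffected. So her proportional share in the capped remaining instance is at least
\[
Q_i=\frac1n\sum_{p>k}v^i(p).
\]
Apply Proposition~\ref{pro:core} to this instance. The combined lottery is ex-post $(1-10\eps)$-MMS. Conditioned on any result of the raffle in which she stays, the expected value of agent $i$ is at least
\[
(1-12\eps)Q_i-2\eps\,PS^i/\delta\ \ge\ Q_i-14\delta\,PS^i .
\]

Let $G_i$ be the set of items $p\le k$ with $v^i(p)\ge MMS^i$. Agent $i$ wins each of them with probability $\frac1n$, and she stays with probability at least $1-2\delta$. As $Q_i\le PS^i$,
\[
\E[v^i(A_i)]\ge\frac{v^i(G_i)}n+Q_i-16\delta\,PS^i .
\]
The items of $[k]\setminus G_i$ are worth at most $k\cdot MMS^i\le2\delta n\,PS^i$ in total. So $\frac1nv^i(G_i)+Q_i\ge(1-2\delta)PS^i$, and the lottery is ex-ante $(1-18\delta)$-PS.

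If some maximin shares are zero, add $n$ items, each worth $\xi>0$ to everyone. This makes all shares positive and decreases none of them. Take the lottery constructed above, and delete the new items from its outcomes. Every agent loses at most $n\xi$. There are finitely many allocations of the original items, so as $\xi\to0$ a subsequence of these lotteries converges. Each allocation in the support of the limit is in the support of all sufficiently late lotteries of the subsequence. The limit therefore satisfies both guarantees.
\end{proof}

\subsection{Negative example for full proportional shares}
\label{sec:negative}

The valuation $v^R$ below is a perturbation of the one used in~\cite{FN22} to show that \emph{coarse atomic partial search} guarantees no more than $\frac9{10}$ of the MMS.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
There are $n-1$ agents of type $R$, one agent $U$, eight \emph{basic} items and $n-3$ \emph{extra} items. The values are as follows.
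\[
\begin{array}{c|cc|ccc|cc|c|c}
 & e_1&e_2&e_3&e_4&e_5&e_6&e_7&e_8&\text{each extra item}\\ \hline
v^R&60&60&30&30&30&10&10&71&101\\
v^U&6&6&4&4&4&1&1&10&12
\end{array}
\]
Take the extra items as singleton bundles. Together with $\{e_1,e_2\}$, $\{e_3,e_4,e_5\}$ and $\{e_6,e_7,e_8\}$, they show that $MMS^U=12$. Together with $\{e_1,e_3,e_6\}$, $\{e_2,e_4,e_7\}$ and $\{e_5,e_8\}$, they show that $MMS^R\ge100$. The total value for type $R$ is $101n-2$. Hence $PS^R=101-\frac2n$ and $MMS^R=100$.

Consider an allocation that gives every agent more than $\frac{11}{12}$ of her MMS. Then $U$ gets at least $12$, and every agent of type $R$ gets at least $92$. We claim that the bundle $A_U$ of $U$ satisfies $v^R(A_U)\ge101$.

Suppose that $v^R(A_U)\le100$, so that $A_U$ contains only basic items. At least two agents of type $R$ receive no extra item. They must each get at least $92$ from the basic items outside $A_U$. There are three cases.
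\begin{enumerate}
\item $A_U$ contains $e_8$. Then it contains none of $e_1,\ldots,e_5$, and to reach $12$ it must be $\{e_6,e_7,e_8\}$. The remaining basic items have values $60,60,30,30,30$. These are multiples of $30$ that sum to $210$, so one of the two agents gets at most $90$.
\item $A_U$ does not contain $e_8$, but contains $e_1$ or $e_2$. Its other items are worth at most $40$ to type $R$, and hence at most $5$ to $U$. Thus $U$ gets at most $11$.
\item $A_U$ contains none of $e_1,e_2,e_8$. To reach $12$ it must contain $e_3$, $e_4$ and $e_5$. One of the two agents gets at most one of $e_1,e_2,e_8$, and so her value is at most $71+10+10=91$.
\end{enumerate}
Each case is a contradiction, which proves the claim.

It follows that in every outcome of an ex-post $\rho$-MMS lottery with $\rho>\frac{11}{12}$, the agents of type $R$ receive total value at most $101(n-1)-2$. One of them therefore has expected value at most
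\[
101-\frac2{n-1}=PS^R-\frac{2}{n(n-1)}<\left(1-\frac1{51n^2}\right)PS^R .\qedhere
\]
\end{proof}

For this instance the ratio $\frac{11}{12}$ is attained: assigning the bundles of the MMS partition of type $R$ by a random permutation is ex-ante $1$-PS and ex-post $\frac{11}{12}$-MMS. Whether every instance with sufficiently many agents has a lottery with these two guarantees remains open.

\end{document}
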